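# A least ω-domain whose maximal points are not a $G_\delta$-set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shen, Wang, Xi and Zhao constructed an ω-algebraic domain whose maximal points do not form a $G_\delta$-set, and asked for which ω-domains they do. We answer this with a single obstruction. There is an explicit ω-algebraic domain $\mathbb D$ such that $\operatorname{Max}P$ fails to be $G_\delta$ exactly when some Scott-continuous injection $\mathbb D\to P$ preserves and reflects maximality. A second domain detects when the space $\operatorname{Max}P$ is $G_\delta$ in none of its ω-domain models. We also determine the spaces that are $G_\delta$ in all their ω-domain models, and show that the $G_\delta$ property is $\mathbf\Pi^1_2$-complete.

## 1. Introduction

An *ω-domain* is a continuous dcpo with a countable basis. It carries the Scott topology unless we say otherwise. It is a *model* of a space $X$ if its subspace of maximal points is homeomorphic to $X$.

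### Known results

Martin showed that $\operatorname{Max}P$ is $G_\delta$ in an ω-domain $P$ if $\operatorname{Max}P$ is regular [12] or $P$ is an ω-ideal domain [11]. He asked whether it is always $G_\delta$. Li, Shen, Wang, Xi and Zhao [10] gave an ω-algebraic counterexample $L$ and posed the following problem.

> For which ω-domains $P$ is $\operatorname{Max}P$ a $G_\delta$-set?

Xi, Shen and Zhao [15] later gave a counterexample among ideal domains without a countable basis. The strongest earlier results come from descriptive set theory.

- $\operatorname{Max}P$ is always coanalytic (de Brecht [2]). It need not be Borel, because Mummert [13] realized every coanalytic set as a closed subspace of such a space; see [2].
- A space has an ω-domain model iff it has an ω-algebraic one, iff it is second countable, $T_1$ and strong Choquet (Mummert and Stephan [14]).
- A $T_1$ space is $G_\delta$ in *some* ω-domain model iff it is quasi-Polish [2, 11]. The Gandy–Harrington space is Hausdorff and has an ω-domain model, but is not quasi-Polish [8, 13].
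- A coanalytic subspace of a quasi-Polish space is either quasi-Polish or contains one of four countable spaces as a $\mathbf\Pi^0_2$ subspace (de Brecht [3]).

These results do not solve the problem. Being $G_\delta$ depends on the domain, not just on the space $\operatorname{Max}P$, and it can fail when that space is quasi-Polish.

### New results

A *reduction* from an ω-domain $F$ to an ω-domain $P$ is a Scott-continuous map $f:F\to P$ with
$$f^{-1}(\operatorname{Max}P)=\operatorname{Max}F .$$

**Theorem A.** *There are ω-algebraic domains $\mathbb D$ and $\mathbb E$, defined in Section 3, such that the following hold for every ω-domain $P$.*

1. *$\operatorname{Max}P$ is not $G_\delta$ in $P$ iff there is an injective reduction $\mathbb D\to P$.*
2. *The space $\operatorname{Max}P$ is $G_\delta$ in none of its ω-domain models iff there is an injective reduction $\mathbb E\to P$.*

*The space $\operatorname{Max}\mathbb D$ is Hausdorff, locally Polish and quasi-Polish. There is no reduction from the domain $L$ of [10] to $\mathbb D$.*

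Thus $\mathbb D$ is a counterexample to Martin's question that maps injectively into every counterexample. It lies strictly below $L$.

**Theorem B.** *For a space $X$ with an ω-domain model, the following are equivalent.*

1. *$X$ is $G_\delta$ in every ω-domain model.*
2. *$X$ is $G_\delta$ in every ω-algebraic model.*
3. *Every closed subset of $X$ is $G_\delta$ in $X$.*

This replaces regularity in Martin's theorem by a necessary and sufficient condition.

The next theorem shows that Theorem A is optimal in three senses. Write $\operatorname{Idl}Q$ for the ideal completion of a poset $Q$. Let $\mathrm{PO}\subseteq2^{\omega\times\omega}$ be the compact space of partial orders on subsets of $\omega$.

**Theorem C.**

1. *The set of $Q\in\mathrm{PO}$ for which $\operatorname{Max}\operatorname{Idl}Q$ is $G_\delta$ is $\mathbf\Pi^1_2$-complete. So is the set of $Q$ for which it is quasi-Polish. In particular, no $\mathbf\Sigma^1_2$ condition characterizes either property.*
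2. *Theorem A(1) is false, whichever ω-domain replaces $\mathbb D$, if the reduction is required to be a topological embedding.*
3. *Assume that some uncountable coanalytic subset of $2^\omega$ has no nonempty perfect subset, as holds in Gödel's constructible universe. Let $3\le\xi<\omega_1$. Among the ω-domains whose set of maximal points is not $\mathbf\Pi^0_\xi$, none reduces to all the others.*

Martin's question was motivated by Edalat's theorem [4]. For a separable metrizable $G_\delta$-subset of $P$ contained in $\operatorname{Max}P$, that theorem represents its probability measures as maximal elements of the probabilistic powerdomain; see also Lawson [9]. Our main lemma identifies these maximal elements with no $G_\delta$ or separation hypothesis.

**Theorem D.** *Order the Borel probability measures on an ω-domain $P$ by putting $\mu\le\nu$ iff $\mu(O)\le\nu(O)$ for all Scott-open $O$. Then $\mu$ is maximal iff $\mu(\operatorname{Max}P)=1$.*

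Here $\operatorname{Max}P$ is measurable for the completion of $\mu$ because it is coanalytic. By [1], this poset of measures is the normalized probabilistic powerdomain.

The proof of Theorem A uses the kernel-and-tree method familiar from the theorems of Hurewicz and Kechris–Louveau–Woodin (for these, see [7, §21.F]). The additional difficulty is that a reduction must be defined on a whole domain. We must therefore choose maximal points continuously above continuum many non-maximal points, although $\operatorname{Max}P$ is only coanalytic. Section 4 does this.

## 2. Preliminaries

We use standard domain theory from [5] and descriptive set theory from [7]. The empty domain is a trivial case throughout.

Let $P$ be an ω-domain with basis $B=\{b_0,b_1,\dots\}$. The sets ${\Uparrow}x=\{y:x\ll y\}$ are open, and those with $x\in B$ form a base. If $x\not\le y$, there is $b\in B$ with $b\ll x$ and $b\not\ll y$. Every element lies below a maximal one. We write $\operatorname{cl}$ for Scott closure. Since $y$ is the directed supremum of the elements way below it, we have:

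**(★)** Given finitely many open neighbourhoods of $y$, some $y'\ll y$ belongs to all of them.

We use Selivanov's Borel hierarchy, as in [2]. The $\mathbf\Sigma^0_1$ sets are the open sets. For $\xi>1$, the $\mathbf\Sigma^0_\xi$ sets are the countable unions of differences of sets from earlier $\mathbf\Sigma$ classes. The $\mathbf\Pi^0_\xi$ sets are their complements. These classes are closed under continuous preimages and are the usual ones in metrizable spaces. In particular, a set is $\mathbf\Pi^0_2$ iff its complement is a countable union of locally closed sets. In a domain this is weaker than being $G_\delta$.

By [2], ω-domains are quasi-Polish, and a subspace of a quasi-Polish space is quasi-Polish iff it is $\mathbf\Pi^0_2$. Together with the result quoted in the introduction, this gives
$$\operatorname{Max}P\text{ is }G_\delta\text{ in some ω-domain model}
\iff \operatorname{Max}P\text{ is quasi-Polish}
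\iff \operatorname{Max}P\in\mathbf\Pi^0_2(P).\tag{1}$$

Let $\tau$ be the topology on $P$ generated by the sets ${\Uparrow}b$, $b\in B$, and their complements. The map $x\mapsto\{b\in B:b\ll x\}$ identifies $(P,\tau)$ with the set of round ideals of $(B,\ll)$. This is a $G_\delta$-subset of the Cantor cube $2^B$, and the order becomes inclusion. Hence $\tau$ is Polish and $\le$ is closed in $(P,\tau)^2$. The topology $\tau$ refines the Scott topology and has the same Borel sets.

## 3. The two domains

For $s\in\omega^{<\omega}$ and $n\in\omega$, write $sn$ for $s$ followed by $n$. The prefix order is $\sqsubseteq$. Let $K$ consist of symbols $p_t,q_t$ for $t\in\omega^{<\omega}$, and $r_t$ for nonempty $t$. Let $\le_D$ be the reflexive transitive closure of the relations
$$p_s<p_{sn},\qquad q_s<q_{sn},\qquad p_s<q_s,\qquad r_{sn}<p_{sn},\qquad r_{sn}<r_{s(n+1)}.\tag{2}$$
Let $\le_E$ be generated by (2) together with
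$$p_s<r_{s0}.\tag{3}$$

Put $w(t)=|t|+\sum_i t(i)$. Give $r_t,p_t,q_t$ the ranks $3w(t)$, $3w(t)+1$, $3w(t)+2$. Each generating relation increases rank, and each rank contains finitely many elements. So both relations are partial orders with finite principal ideals. Define the ω-algebraic domains
$$\mathbb D=\operatorname{Idl}(K,\le_D),\qquad \mathbb E=\operatorname{Idl}(K,\le_E).$$
We identify elements of $K$ with principal ideals. In either domain, for $a\in\omega^\omega$ and $s\in\omega^{<\omega}$, put
$$p_a=\sup_kp_{a|k},\qquad q_a=\sup_kq_{a|k},\qquad x_s=\sup_nr_{sn}.$$

**Lemma 1.** *In both domains, the non-principal ideals are the $p_a$, $q_a$ and $x_s$. The maximal points are the $q_a$ and $x_s$.*

*Proof.* A non-principal ideal is generated by a strictly increasing sequence. By inserting terms, we may assume that each step is a generating relation. If some term is a $q$, all later terms are, and the ideal is some $q_a$. If infinitely many terms are $p$'s, their indices increase in the prefix order, and the ideal is some $p_a$. Otherwise the sequence eventually follows one chain $(r_{sn})_n$, and the ideal is $x_s$.

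No element of $K$ is maximal, and $p_a<q_a$. The only ideal containing every $q_{a|k}$ is $q_a$, so $q_a$ is maximal.

Fix $s$. If $r_{sn}\le q_a$, then $n\le a(|s|)$. If $r_{sn}\le x_t$ with $t\ne s$, then we are in $\mathbb E$ and $r_{sn}\le p_t$, which holds for only finitely many $n$. So $x_s$ is the only ideal containing every $r_{sn}$, and it is maximal. ∎

**Lemma 2.** *$\operatorname{Max}\mathbb D$ is not $G_\delta$ in $\mathbb D$, and $\operatorname{Max}\mathbb E$ is not $\mathbf\Pi^0_2$ in $\mathbb E$.*

*Proof.* In either domain, an open set containing $x_s$ contains some $r_{sn}$, and hence $p_{sn}$.

For $\mathbb D$ we diagonalize as in [10]. Given open sets $O_i\supseteq\operatorname{Max}\mathbb D$, choose $a(i)$ recursively so that $p_{a|(i+1)}\in O_i$. The non-maximal point $p_a$ then lies in every $O_i$.

Suppose $\mathbb E\setminus\operatorname{Max}\mathbb E=\bigcup_i(U_i\setminus V_i)$ with $U_i,V_i$ open. Start with $s_0=\varnothing$. If some $t\sqsupseteq s_i$ has $p_t\in U_i$, then $x_t\in U_i$ by (3). As $x_t$ is maximal, $x_t\in V_i$. In this case choose $s_{i+1}=tn$ with $p_{tn}\in V_i$. If there is no such $t$, put $s_{i+1}=s_i0$.

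Let $a=\bigcup_is_i$. For each $i$, we have $p_a\in V_i$ in the first case and $p_a\notin U_i$ in the second. So $p_a$ is maximal, a contradiction. ∎

**Lemma 3.** *$\operatorname{Max}\mathbb D$ is Hausdorff, locally Polish and quasi-Polish. There is no reduction $L\to\mathbb D$.*

*Proof.* The basic open subsets of $\operatorname{Max}\mathbb D$ are
$$\{q_a:t\sqsubseteq a\}\qquad\text{and}\qquad\{x_s\}\cup\{q_a:sk\sqsubseteq a\text{ for some }k\ge n\}.$$
Identify $q_a$ with the binary sequence $0^{a(0)}1\,0^{a(1)}1\cdots$. Identify $x_s$ with the corresponding finite word followed by zeros. This identifies $\operatorname{Max}\mathbb D$ with the set $2^\omega$.

Let $Y$ be the set of sequences with infinitely many ones. A point $y$ has a neighbourhood base consisting of the sets $\{y\}\cup(U\cap Y)$, where $U$ is a usual neighbourhood of $y$. This topology refines the usual one, so it is Hausdorff. Each set $Y\cup\{y\}$ is open and carries its usual topology, which is Polish.

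By Lemma 1,
$$\mathbb D\setminus\operatorname{Max}\mathbb D=K\cup({\uparrow}p_\varnothing\setminus{\uparrow}q_\varnothing).$$
For $k\in K$, the set $\{k\}={\uparrow}k\cap{\downarrow}k$ is locally closed. So $\operatorname{Max}\mathbb D$ is $\mathbf\Pi^0_2$, hence quasi-Polish.

For the last assertion we use the notation of [10]. No two of the points $x_{m,\omega}$ have disjoint neighbourhoods in $\operatorname{Max}L$. Indeed, given neighbourhoods of $x_{m,\omega}$ and $x_{k,\omega}$ both contain $a^*$ whenever $a_m$ and $a_k$ are large enough. A reduction $f:L\to\mathbb D$ would therefore send all these points to one maximal point $y$.

The set $\{y\}={\uparrow}y$ is $G_\delta$. So $f^{-1}(y)$ would be a $G_\delta$-set of maximal points containing every $x_{m,\omega}$. But the diagonal argument in step (6) of [10] finds a non-maximal point in every $G_\delta$-set containing these points. ∎

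## 4. Choosing maximal points

**Lemma 4.** *Let $P$ be an ω-domain, $Z$ a Polish space and $g:Z\to P$ a Borel map. Let $\mathcal N$ be the meagre ideal of $Z$, or the null ideal of a Borel probability measure on $Z$. There is a Borel map $h:Z\to P$ such that $g\le h$ everywhere and $h(z)$ is maximal for all $z$ outside a Borel set in $\mathcal N$.*

*Proof.* We construct Borel maps $g=h_0\le h_1\le\cdots$. Given $h_n$, the set
$$R_n=\{(z,y):h_n(z)\le y\text{ and }b_n\ll y\}$$
is Borel in $Z\times(P,\tau)$. Its projection $A_n\subseteq Z$ is analytic. By the Jankov–von Neumann theorem [7, 18.1], there is a map $u:A_n\to P$ with graph contained in $R_n$ that is measurable for the σ-algebra generated by the analytic sets. Extend $u$ by $h_n$ outside $A_n$.

Analytic sets have the Baire property and are universally measurable. Hence $u$ agrees with a Borel map outside a Borel set $S_n\in\mathcal N$. Let $h_{n+1}$ equal $u$ outside $S_n$ and $h_n$ on $S_n$.

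Put $h=\sup_nh_n$. This map is Borel, since $h^{-1}({\Uparrow}b)=\bigcup_nh_n^{-1}({\Uparrow}b)$.

Let $z\notin\bigcup_nS_n$ and suppose $h(z)\le y$. Whenever $b_n\ll y$, the point $y$ witnesses $z\in A_n$, so $b_n\ll h_{n+1}(z)\le h(z)$. Thus $y\le h(z)$, and $h(z)$ is maximal. ∎

We prove both parts of Theorem A together. In **Case D**, assume that $\operatorname{Max}P$ is not $G_\delta$. In **Case E**, assume that it is not $\mathbf\Pi^0_2$.

**Lemma 5.** *In either case there are a nonempty Polish space $Z$ and continuous maps $g,h:Z\to(P,\tau)$ with the following properties.*

- **(a)** *$g(z)<h(z)\in\operatorname{Max}P$ for all $z$.*
- **(b)** *For each nonempty open $W\subseteq Z$, the set $\operatorname{cl}g(W)$ contains a maximal point. In Case E, such a point can be found in any prescribed Scott-open set $O\supseteq g(W)$.*
- **(c)** *For each $y\in P$, the closed set $g^{-1}({\downarrow}y)$ is nowhere dense.*

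*Proof.* Call a subset of $P$ *small* if it is covered by countably many sets that are disjoint from $\operatorname{Max}P$ and are Scott closed (Case D) or locally closed in the Scott topology (Case E). By assumption, $P\setminus\operatorname{Max}P$ is not small.

The set $N=\{(x,y):x<y\}$ is locally closed in $(P,\tau)^2$, hence Polish. Its first projection $g$ has image $P\setminus\operatorname{Max}P$. Let $V$ be the union of all open subsets of $N$ with small image. By second countability, $g(V)$ is small. Therefore $Z_0=N\setminus V$ is nonempty and closed.

No nonempty relatively open subset of $Z_0$ has small image. Indeed, if $V'$ is open in $N$ and $g(V'\cap Z_0)$ is small, then $g(V')$ is small, so $V'\subseteq V$.

Apply Lemma 4 to $g|Z_0$ and the meagre ideal, obtaining $h$. A Borel map between Polish spaces has a continuous restriction to a dense $G_\delta$-set [7, 8.38]. Choose a dense $G_\delta$-set $Z\subseteq Z_0$ on which $h$ is $\tau$-continuous and takes maximal values. Restrict both maps to $Z$. Then (a) holds, because $g$ takes only non-maximal values.

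For (b), take $O=P$ in Case D. Write $W=W_0\cap Z$ with $W_0$ open in $Z_0$. Intersecting $W_0$ with $g^{-1}(O)$, we may assume $g(W_0)\subseteq O$. Since $W$ is dense in $W_0$,
$$g(W_0)\subseteq O\cap\operatorname{cl}g(W).$$
The right side is closed in Case D and locally closed in Case E. It is not small, so it meets $\operatorname{Max}P$.

For (c), we may enlarge $y$ and assume that it is maximal. Suppose $g(W)\subseteq{\downarrow}y$ for a nonempty open $W$, and pick $z\in W$. Since $g(z)<y$, there is $b\in B$ with $b\ll y$ and $b\not\ll g(z)$. The set $W'=W\setminus g^{-1}({\Uparrow}b)$ is nonempty, and it is open by $\tau$-continuity. But $\operatorname{cl}g(W')\subseteq{\downarrow}y\setminus{\Uparrow}b$ contains no maximal point. This contradicts (b). ∎

## 5. Proof of Theorem A

Continuous preimages preserve both $G_\delta$-sets and $\mathbf\Pi^0_2$ sets. So Lemma 2 and (1) give the "if" directions. Lemma 3 gives the final assertions. It remains to construct an injective reduction from $\mathbb D$ in Case D, and from $\mathbb E$ in Case E.

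Take $Z,g,h$ from Lemma 5, and fix a complete compatible metric on $Z$. List $\omega^{<\omega}$ in order type $\omega$ with the weight $w$ nondecreasing. Then $s$ precedes $sn$, and $sn$ precedes $s(n+1)$.

### The construction

At stage $t$ we choose a nonempty open set $W_t\subseteq Z$ and elements $\bar p_t,\bar q_t,\bar x_t\in P$. If $t\neq\varnothing$, we also choose $\bar r_t\in P$ and $c_t\in B$. We call the barred elements *values*. We maintain the following conditions.

- **(I1)** $\bar p_t\ll g(v)$ and $\bar q_t\ll h(v)$ for all $v\in W_t$.
- **(I2)** $\bar x_t\in\operatorname{Max}P\cap\operatorname{cl}g(W_t)$. In Case E, also $\bar p_t\ll\bar x_t$.
- **(I3)** If $t=sn$, then $\bar r_t\ll\bar x_s$ and $c_t\ll\bar x_s$, while $c_t\not\ll h(v)$ for all $v\in W_t$.

Let $F_t$ be the finite set of values chosen before stage $t$. We describe stage $t=sn$. For $t=\varnothing$, replace Step 1 by putting $V=Z$, and omit everything involving $s$, $\bar r_t$ or $c_t$.

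**Step 1.** As $\bar x_s$ is maximal, it lies outside the closed set ${\downarrow}(F_t\setminus\{\bar x_s\})$. By (★), choose $\bar r_t\ll\bar x_s$ outside this set and way above each of the following:

- $b_n$, if $b_n\ll\bar x_s$;
- $\bar r_{s(n-1)}$ and $c_{s(n-1)}$, if $n>0$;
- $\bar p_s$, in Case E.

By (I2) for $s$, the open set $V=W_s\cap g^{-1}({\Uparrow}\bar r_t)$ is nonempty.

**Step 2.** By (c), choose $z\in V$ with $g(z)\notin{\downarrow}F_t$. By (★), choose $\bar p_t\ll g(z)$ with
$$\bar p_t\notin{\downarrow}F_t,\qquad \bar p_t\ge\bar p_s,\qquad \bar p_t\ge\bar r_t.$$
By (a) and (★), choose $\bar q_t\ll h(z)$ with
$$\bar q_t\not\le g(z),\qquad \bar q_t\ge\bar p_t,\qquad \bar q_t\ge\bar q_s,$$
and with $\bar q_t\ge b_{|t|}$ if $b_{|t|}\ll h(z)$.

**Step 3.** Let $m\in F_t\cap\operatorname{Max}P$. Then $m\not\le h(z)$, since otherwise $g(z)\le h(z)=m$. Choose $d_m\in B$ with $d_m\ll m$ and $d_m\not\ll h(z)$. Put $c_t=d_{\bar x_s}$.

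By $\tau$-continuity, choose an open neighbourhood $W_t$ of $z$, with closure contained in $V$ and diameter at most $2^{-|t|}$, such that every $v\in W_t$ satisfies:

- $\bar p_t\ll g(v)$ and $\bar q_t\ll h(v)$;
- $d_m\not\ll h(v)$ for all $m\in F_t\cap\operatorname{Max}P$;
- $b_{|t|}\ll h(v)$ iff $b_{|t|}\ll h(z)$.

**Step 4.** Choose $\bar x_t$ satisfying (I2). This is possible by (b), with $O={\Uparrow}\bar p_t$ in Case E.

Conditions (I1)–(I3) now hold at $t$.

### All values are distinct

The elements $\bar r_t\le\bar p_t\le g(z)$ are not maximal. Neither is $\bar q_t$: otherwise $h$ would equal $\bar q_t$ throughout $W_t$, giving $g(W_t)\subseteq{\downarrow}\bar q_t$, contrary to (c). So these three differ from $\bar x_t$.

They also differ from each other. We have $\bar r_t\le\bar x_s\in F_t$, while $\bar p_t,\bar q_t\notin{\downarrow}F_t$. Moreover $\bar p_t\le g(z)$, while $\bar q_t\not\le g(z)$.

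Finally, none of the new values lies in $F_t$. This is clear for $\bar p_t$ and $\bar q_t$. For $\bar r_t$, it follows from Step 1 and non-maximality. For $\bar x_t$, let $m\in F_t\cap\operatorname{Max}P$. Since $g\le h$, the set $g(W_t)$ misses the open neighbourhood ${\Uparrow}d_m$ of $m$. Hence $\bar x_t\ne m$.

### The reduction

The assignment $p_t\mapsto\bar p_t$, $q_t\mapsto\bar q_t$, $r_t\mapsto\bar r_t$ respects (2), and in Case E also (3). Taking suprema over ideals extends it to a Scott-continuous map $f$ from $\mathbb D$, respectively $\mathbb E$, to $P$. We have seen that $f$ sends $K$ to non-maximal points.

By Step 1, $f(x_s)=\sup_n\bar r_{sn}$ lies below $\bar x_s$ and above every basis element way below $\bar x_s$. So $f(x_s)=\bar x_s$, which is maximal.

For $a\in\omega^\omega$, completeness gives a unique point $z_a\in\bigcap_kW_{a|k}$. By (I1),
$$f(p_a)\le g(z_a),\qquad f(q_a)\le h(z_a).$$
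In particular, $f(p_a)$ is not maximal. If $b_k\ll h(z_a)$, then Steps 2 and 3 at stage $a|k$ give $b_k\le\bar q_{a|k}$. Hence $f(q_a)=h(z_a)$, which is maximal. By Lemma 1, $f$ is a reduction.

### Injectivity

Since all values are distinct, $f$ is injective on $K\cup\{x_s:s\in\omega^{<\omega}\}$.

Fix $a\in\omega^\omega$. Any value $y$ belongs to $F_{a|k}$ for large $k$, and then $\bar p_{a|k}\not\le y$. So neither $f(p_a)$ nor $f(q_a)$ is a value. These two points differ, since only the second is maximal.

Finally, let $a\ne a'$, say $sn\sqsubseteq a$ and $sk\sqsubseteq a'$ with $n<k$. The points $f(p_a)$ and $f(q_a)$ lie below $h(z_a)$, so by (I3) they lie outside ${\Uparrow}c_{sn}$. On the other hand,
$$c_{sn}\ll\bar r_{s(n+1)}\le\bar r_{sk}\le f(p_{a'})\le f(q_{a'}).$$
Thus $f$ is injective. ∎

## 6. Proof of Theorem B

The implication (1)⇒(2) is immediate.

**(3)⇒(1).** Let $X=\operatorname{Max}P$. For $b\in B$, write $X\cap{\Uparrow}b=\bigcup_kA_{b,k}$ with each $A_{b,k}$ closed in $X$. The Scott-closed sets
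$$C_{b,k}=\operatorname{cl}(A_{b,k})\setminus{\Uparrow}b$$
miss $X$.

If $p\notin X$, choose $x\in X$ above $p$, and then $b\in B$ with $b\ll x$ and $b\not\ll p$. For some $k$ we have $x\in A_{b,k}$, and therefore $p\in C_{b,k}$. So $P\setminus X=\bigcup_{b,k}C_{b,k}$, and $X$ is $G_\delta$.

**(2)⇒(3).** We double an open set, generalizing the use of the second tree in [10]. By [14], we may take $X=\operatorname{Max}P$ with $P$ ω-algebraic. Let $O\subseteq P$ be open. Give
$$P'=(P\times\{0\})\cup(O\times\{1\})$$
the order inherited from $P\times\{0<1\}$.

The set $P'$ is closed under directed suprema in this product. Its elements $(k,i)$ with $k$ compact in $P$ are compact. Since $O$ is Scott open, each $(p,i)\in P'$ is the directed supremum of such elements $(k,i)$ below it. So $P'$ is ω-algebraic.

Its maximal points are the $(x,0)$ with $x\in X\setminus O$ and the $(x,1)$ with $x\in X\cap O$. The first projection is a continuous bijection $\operatorname{Max}P'\to X$. It sends the basic open set ${\uparrow}(k,i)\cap\operatorname{Max}P'$ onto ${\uparrow}k\cap X$; when $i=1$, this uses ${\uparrow}k\subseteq O$. Hence $P'$ is a model of $X$.

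By (2), $\operatorname{Max}P'$ is $G_\delta$ in $P'$. Its preimage under the continuous map $X\to P'$, $x\mapsto(x,0)$, is $X\setminus O$. So every closed subset of $X$ is $G_\delta$. ∎

## 7. Proof of Theorem C

We code coanalytic sets by maximal ideals, an idea due to Mummert [13]. Let $T$ be a nonempty tree on $2\times\omega$, with set of branches $[T]$, and put
$$C_T=\{y\in2^\omega:\text{there is no }a\text{ with }(y,a)\in[T]\}.$$
Every coanalytic subset of $2^\omega$ has this form.

Let $Q_T$ be the disjoint union of $2^{<\omega}$ and $T$. Order each part by extension, and put $u\le(v,t)$ iff $u\sqsubseteq v$. Let $M_T=\operatorname{Idl}Q_T$.

Principal ideals are finite. A strictly increasing sequence either stays in $2^{<\omega}$ or is eventually in $T$. So the non-principal ideals are of two kinds:

- those generated by branches of $T$, which are maximal;
- the ideals $\iota(y)=\{y|n:n\in\omega\}$ for $y\in2^\omega$, where $\iota(y)$ is maximal iff $y\in C_T$.

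Let $J$ be the set of non-maximal principal ideals. It is a countable lower set, hence $F_\sigma$. For $A\subseteq2^\omega$ put
$$\widehat A=M_T\setminus\bigl(J\cup\iota(2^\omega\setminus A)\bigr).$$
Then $\iota^{-1}(\widehat A)=A$ and $\operatorname{Max}M_T=\widehat{C_T}$. Taking the principal ideals as basis, $\iota$ is a homeomorphism onto a compact subset of $(M_T,\tau)$. In particular, it is continuous for the Scott topology.

**Lemma 6.** *If $A$ is Borel, $G_\delta$ or countable, then $\widehat A$ is Borel, $G_\delta$ or $\mathbf\Pi^0_3$, respectively. If $f:F\to M_T$ is a reduction and $A=\iota^{-1}(f(\operatorname{Max}F))$, then $A\subseteq C_T$ and $\operatorname{Max}F=f^{-1}(\widehat A)$.*

*Proof.* The Borel case follows from the description of $\iota$.

For closed $S\subseteq2^\omega$, let $H(S)$ be the set of ideals contained in $\{y|n:y\in S,\ n\in\omega\}$. It is Scott closed, and $\iota(S)\subseteq H(S)\subseteq\iota(S)\cup J$.

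If $2^\omega\setminus A=\bigcup_nS_n$ with each $S_n$ closed, then the complement of $\widehat A$ is the $F_\sigma$-set $J\cup\bigcup_nH(S_n)$. If $A$ is countable, the complement is
$$J\cup\Bigl(H(2^\omega)\setminus\bigcup_{y\in A}H(\{y\})\Bigr),$$
which is $\mathbf\Sigma^0_3$.

For the last assertion, $f(\operatorname{Max}F)\subseteq\operatorname{Max}M_T$ gives $A\subseteq C_T$. It follows that $f(\operatorname{Max}F)\subseteq\widehat A\subseteq\operatorname{Max}M_T$. Now take preimages. ∎

**Proof of (1).** A Scott-continuous map $f:\mathbb D\to\operatorname{Idl}Q$ is coded by its restriction to $K$, a point of $(2^\omega)^K$. Being such a code is a Borel condition on the code and $Q$. The value $f(I)=\bigcup_{k\in I}f(k)$ is a Borel function of the code and $I$.

The set $\operatorname{Max}\mathbb D$ is Borel in $2^K$. It consists of the infinite ideals that contain $q_\varnothing$ or contain an entire chain $(r_{sn})_n$.

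An injective monotone map sends non-maximal points to non-maximal points. So $f$ is an injective reduction iff both of the following hold:

- for all ideals $I\ne I'$, we have $f(I)\ne f(I')$;
- for all $I\in\operatorname{Max}\mathbb D$, no ideal of $Q$ properly contains $f(I)$.

Both conditions are coanalytic. Hence the existence of an injective reduction is a $\mathbf\Sigma^1_2$ property of $Q$. The same argument applies to $\mathbb E$. By Theorem A and the equivalences (1) of Section 2, both sets in the statement are $\mathbf\Pi^1_2$.

For hardness, let $S\subseteq2^\omega$ be $\mathbf\Pi^1_2$. Choose a coanalytic $C\subseteq2^\omega\times2^\omega$ whose first projection is $2^\omega\setminus S$. Writing $\oplus$ for interleaving, put
$$C'=\{(\alpha,\beta\oplus\gamma):(\alpha,\beta)\in C\text{ and }\gamma\in2^\omega\text{ is eventually zero}\}.$$
This set is coanalytic, so its complement is the projection of the branches of a nonempty tree $T$ on $2\times2\times\omega$. Put
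$$T(\alpha)=\{(v,t):(u,v,t)\in T\text{ for some }u\sqsubseteq\alpha\}.$$
Then $C_{T(\alpha)}$ is the section $C'_\alpha$. After fixing an enumeration of the possible elements, $\alpha\mapsto Q_{T(\alpha)}$ is a continuous map into $\mathrm{PO}$.

If $\alpha\in S$, then $C'_\alpha=\varnothing$. By Lemma 6, $\operatorname{Max}M_{T(\alpha)}$ is $G_\delta$, and so it is quasi-Polish.

If $\alpha\notin S$, then the set of eventually zero sequences is a continuous preimage of $C'_\alpha$. By Baire's theorem, $C'_\alpha$ is not $G_\delta$. So $\operatorname{Max}M_{T(\alpha)}$ is not $\mathbf\Pi^0_2$, and is neither $G_\delta$ nor quasi-Polish. ∎

**Proof of (2).** Suppose that $F$ could replace $\mathbb D$ in this stronger statement. Taking $P=F$ shows that $\operatorname{Max}F$ is not $G_\delta$. Since $F$ reduces to $\mathbb D$, the set $\operatorname{Max}F$ is $\mathbf\Pi^0_2$, hence quasi-Polish.

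Choose $T$ such that $C_T$ is not $G_\delta$. Then $\operatorname{Max}M_T$ is not $G_\delta$, so some reduction $f:F\to M_T$ is a topological embedding. The subspace $f(\operatorname{Max}F)$ is quasi-Polish, hence $\mathbf\Pi^0_2$ in $M_T$. Its preimage under $\iota$ is therefore $G_\delta$ in $2^\omega$. By Lemma 6, $\operatorname{Max}F$ is $G_\delta$, a contradiction. ∎

**Proof of (3).** For the hypothesis in the constructible universe, see [6, Chapter 25]. Suppose that $\operatorname{Max}F$ is not $\mathbf\Pi^0_\xi$, and that $F$ reduces to every ω-domain with this property.

First choose $T$ with $C_T$ Borel but not $\mathbf\Pi^0_\xi$. Then $\operatorname{Max}M_T$ is Borel but not $\mathbf\Pi^0_\xi$. Since $F$ reduces to $M_T$, the set $\operatorname{Max}F$ is Borel.

Next choose $T$ with $C_T$ uncountable and without a nonempty perfect subset. By the perfect set theorem, every analytic subset of $C_T$ is countable. In particular, $C_T$ is not Borel, so there is a reduction $f:F\to M_T$. The set $\iota^{-1}(f(\operatorname{Max}F))$ is an analytic subset of $C_T$, hence countable. By Lemma 6, $\operatorname{Max}F$ is $\mathbf\Pi^0_3$, a contradiction. ∎

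## 8. Proof of Theorem D

Suppose that $\mu$ is maximal. Apply Lemma 4 to the identity map of $(P,\tau)$ and the $\mu$-null ideal, obtaining $h$. For Scott-open $O$ we have $O\subseteq h^{-1}(O)$. So $\mu\le h_*\mu$, and therefore $\mu=h_*\mu$.

Every Borel set $A$ disjoint from $\operatorname{Max}P$ now satisfies $\mu(A)=\mu(h^{-1}(A))=0$. Since $\operatorname{Max}P$ is measurable, it has measure one.

Conversely, suppose that $\mu(\operatorname{Max}P)=1$ and $\mu\le\nu$. Let $C\subseteq\operatorname{Max}P$ be $\tau$-compact. For $y\notin C$, the Scott-open set $P\setminus{\downarrow}y$ contains $C$. Hence some finite union of basic Scott-open sets contains $C$ and misses $y$. There are only countably many such unions, so $C$ is the intersection of a decreasing sequence of Scott-open sets. It follows that $\mu(C)\le\nu(C)$.

For any Borel set $A$, inner regularity of $\mu$ on $A\cap\operatorname{Max}P$ now gives $\mu(A)\le\nu(A)$. Applying this also to the complement of $A$ gives $\mu=\nu$. ∎
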